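\documentclass{amsart}

\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{eccles}{Eccles' Conjecture}
\newtheorem*{algconj}{Generalized Algebraic Spherical Class Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}

\begin{document}

\title[Ladder spaces and spherical classes]{Ladder spaces, evaluation maps and counterexamples to two conjectures on spherical classes}
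\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Eccles' conjecture on spherical classes in the mod $2$ homology of $QX$. For the simply connected $8$-manifold $X=G_2/SO(4)$ we construct stable homotopy classes in dimensions $8$ and $10$ which are detected neither by homology nor by a primary operation, and whose Hurewicz images in $H_\ast(QX)$ are $x^4$ and $(Q_1x)^2$. The classes come from relations in a ladder of cells. Their Hurewicz images are computed with James-Hopf invariants and the evaluation map on Milgram's model. We also exhibit a four-dimensional unstable module whose third Lannes-Zarati homomorphism is nonzero in a positive stem. This disproves the generalized algebraic spherical class conjecture for unstable modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent In the 1970s, Curtis \cite{Curtis} studied the homology classes of a free infinite loop space which are carried by spheres. For a based space $Y$, let $QY={\rm colim}_k\,\Omega^k\Sigma^kY$. Its homotopy groups are the stable homotopy groups of $Y$, so there is a Hurewicz homomorphism
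\[
h:\pi_n^s(Y)\cong\pi_n(QY)\longrightarrow H_n(QY;\F),
\]
and the elements of its image are called \textit{spherical classes}. The conjecture named after Curtis (see also \cite{Wellington}) says that for $Y=S^0$ and $n>0$, only the elements of Hopf invariant one and of Kervaire invariant one are seen by $h$. The latter have Adams filtration two. For connected spaces, filtration two was not expected to occur. The following conjecture is attributed to Eccles, whose work \cite{Eccles} relates spherical classes to multiple points of immersions. We take its formulation from Zare \cite{Zare}.

\begin{eccles}
Let $Y$ be a path connected CW complex with finitely generated homology, and let $f\in\pi_n^s(Y)$ with $n>0$. If $h(f)\neq0$, then the stable map $f$ is detected either by mod $2$ homology or by a primary operation in its mapping cone.
\end{eccles}

Zare \cite{Zare} showed that the case $Y=\mathbb{R}P^\infty$ implies the Curtis conjecture, and that the Curtis conjecture implies the case of spheres. He also verified the statement on some finite loop spaces of spheres. For general $Y$, a theorem of Kuhn \cite{Kuhn} says that a class of Adams filtration $s$ has Hurewicz image of weight at least $2^s$. This leaves open whether weight four can be reached from filtration two.

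The problem also has an algebraic side. Let $\A$ be the mod $2$ Steenrod algebra. For an unstable $\A$-module $M$, Lannes and Zarati \cite{LZ} defined homomorphisms
\[
\varphi_s^M:\Ext_{\A}^{s,s+n}(M,\F)\longrightarrow(\F\otimes_{\A}R_sM)_n^\ast,
\]
where $R_s$ is the Singer construction. When $M$ is the cohomology of a space, they correspond to an associated graded of $h$. Hung \cite{Hung} studied their vanishing for $M=\F$, and the following general form of his conjecture is stated in \cite{HP,Tuan}.

\begin{algconj}
For every unstable $\A$-module $M$ and every $s>2$, the homomorphism $\varphi_s^M$ vanishes in all positive stems $n$.
\end{algconj}

Hung and Tuan \cite{HT} proved this for real projective spaces when $s=3,4$. For arbitrary $M$, Hung and Powell \cite{HP} proved the vanishing on the image of the algebraic transfer, and Tuan \cite{Tuan} proved it on a large class of decomposable elements when $M$ is of finite type.

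In this paper we show that both conjectures are false. We are not aware of an earlier counterexample to either of them. Our topological argument has points in common with the work of Huang and Wu \cite{HW} on double loop suspensions. They show that on Milgram's model \cite{Milgram} the evaluation map collapses each filtration quotient onto its top cells. They regard the cells as a \textit{ladder} and obtain secondary relations from Toda brackets of its attaching maps. Together with James-Hopf invariants, this produces maps which become null homotopic after looping. We use similar ingredients to show that certain classes survive. A secondary relation in a ladder lets us extend a stable class over further cells, and the James-Hopf invariant and the evaluation map then detect the resulting composite in $H_\ast(QY)$.

Our example is the symmetric space $G_2/SO(4)$, a closed simply connected manifold of dimension $8$. Below, $Q_1x=Q^3x$ denotes the Araki-Kudo operation on a class $x$ of degree $2$.

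\begin{theorem}[Theorem \ref{ten}, Theorem \ref{eight}]\label{main}
Let $X=G_2/SO(4)$, and let $x$ be the generator of $H_2(X;\F)$. There are $2$-local classes $f_8\in\pi_8^s(X)$ and $f_{10}\in\pi_{10}^s(X)$ of Adams filtration exactly two such that
\[
h(f_8)=x^4\neq0,\qquad h(f_{10})=(Q_1x)^2\neq0.
\]
Neither class is detected by mod $2$ homology or by a primary operation in its mapping cone. In particular, Eccles' conjecture is false.
\end{theorem}

On the top cell of $X$, the class $f_8$ has degree $4$ and the class $f_{10}$ is $\eta^2$. Dimension $8$ is the least possible for a simply connected counterexample (Remark \ref{minimal}). By naturality the conjecture fails for several familiar spaces as well.

\begin{corollary}[Corollary \ref{others}]
The conclusion of Eccles' conjecture fails in dimensions $8$ and $10$ for $K(\Z/2,2)$ and for $BSO(k)$ with $k\geq3$.
\end{corollary}

The Hurewicz image of $f_8$ is governed by the Adem relation
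\[
\Sq^{2k}\Sq^{k+1}=\Sq^{2k+1}\Sq^k,
\]
which converts iterated squaring into a higher Bockstein. This mechanism goes back to Kraines' work on Massey products \cite{Kraines}. It gives a general criterion for the nonvanishing of $\varphi_s^M$ (Proposition \ref{tower}), and hence our second result.

\begin{theorem}[Theorem \ref{algebraic}]
Let $M$ be the submodule of $\widetilde H^\ast(\mathbb{R}P^8;\F)$ spanned by $t$, $t^2$, $t^4$ and $t^8$, where $|t|=1$. Then $\varphi_3^M$ is nonzero in stem $8$. In particular, the generalized algebraic spherical class conjecture for unstable modules is false.
\end{theorem}

Our examples have no bearing on the Curtis conjecture, or on Eccles' conjecture for spheres and for $\mathbb{R}P^\infty$. The module $M$ is not the reduced cohomology of a space. So we also make no claim about the versions of Hung's conjecture in \cite{HT}, which concern spaces and filtration greater than two.

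The paper is organized as follows. In Section \ref{evsection} we compute Hurewicz images using the evaluation map and the James-Hopf invariant. In Section \ref{laddersection} we study the ladder of $G_2/SO(4)$ and derive the relations that we need. Section \ref{classsection} contains the construction of the two spherical classes. Section \ref{LZsection} is devoted to the Lannes-Zarati homomorphism, and can be read independently of the other sections.

\section{Evaluation maps and James-Hopf invariants}\label{evsection}
\noindent In this section we fix conventions and prove two lemmas on Hurewicz images. Both are forms of the classical connection between Hopf invariants and squares.

\subsection{Conventions}
Homology and cohomology are reduced and have coefficients in $\F$, unless other coefficients or a ring structure are indicated. All spaces and spectra are localized at $2$. This loses nothing, since an odd multiple of a $2$-local class is integral and has the same mod $2$ Hurewicz image. We do not distinguish a space from its suspension spectrum, and we write $\pi_n$ for stable homotopy groups.

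If $Y$ is connected, then the Pontryagin ring $H_\ast(QY)$ is polynomial. For any nonzero $x\in H_2(Y)$, the classes $x$ and $Q_1x$ belong to a set of polynomial generators \cite[Part I]{CLM}.

A stable map has \textit{Adams filtration at least $s$} if it is a composite of $s$ maps, each of which is zero in homology. Let $f:S^n\rightarrow Z$ be zero in homology, and let $C_f$ be its mapping cone. There is a short exact sequence of $\A$-modules
\begin{equation}\label{cone}
0\rightarrow H^\ast(S^{n+1})\rightarrow H^\ast(C_f)\rightarrow H^\ast(Z)\rightarrow0.
\end{equation}
We write $e\in H^{n+1}(C_f)$ for the class coming from $S^{n+1}$. A class of $H^\ast(Z)$ of degree at most $n$ extends uniquely to $C_f$, and we denote the extension by the same letter. If (\ref{cone}) splits over $\A$, then no primary operation detects $f$.

\begin{lemma}\label{split}
If $f:S^n\rightarrow Z$ has Adams filtration at least two, then $f$ is zero in homology and (\ref{cone}) splits over $\A$.
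\end{lemma}
\begin{proof}
Write $f=g\circ f'$, where $f'$ and $g$ are zero in homology. The induced map $H^\ast(C_f)\rightarrow H^\ast(C_{f'})$ is the identity on $H^\ast(S^{n+1})$. Its image lies in $H^\ast(S^{n+1})$ because $g^\ast=0$. Hence it is an $\A$-linear retraction.
\end{proof}

\subsection{The top cell in Milgram's model}
Let $\mathcal{F}(Y)\simeq\Omega^2\Sigma^2Y$ be Milgram's model, with its filtration $\mathcal{F}_k(Y)$, and let $J$ be the James construction \cite{James}. We use the following description of the evaluation map \cite[Lemma 1.3 and Section 4.1]{HW}. There is a filtration preserving model
\[
{\rm ev}:\Sigma\mathcal{F}(Y)\rightarrow J(\Sigma Y)
\]
such that the induced map $\Sigma(\mathcal{F}_k(Y)/\mathcal{F}_{k-1}(Y))\rightarrow(\Sigma Y)^{\wedge k}$ is the projection onto the part indexed by the top cells of the permutohedra.

\begin{lemma}\label{topcell}
Let $\iota:S^2\rightarrow Y$ be a map to a connected space, and put $x=\iota_\ast[S^2]$. Then $h(\iota\circ\nu)=Q_1x$, where $\nu\in\pi_5(S^2)$ is the stable Hopf map.
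\end{lemma}
\begin{proof}
By naturality we may take $Y=S^2$. The cells of $\mathcal{F}_k(S^2)/\mathcal{F}_{k-1}(S^2)$ have dimensions from $2k$ to $3k-1$. So the $5$-skeleton of $\mathcal{F}(S^2)$ is
\[
\mathcal{F}_2(S^2)=S^2\cup e^4\cup e^5.
\]
The $5$-cell is the top cell of the second filtration, and it carries $Q_1x$. The map ${\rm ev}$ sends its suspension with degree $\pm1$ onto the $6$-cell of $J(S^3)$.

Let $\nu^\sharp:S^5\rightarrow\mathcal{F}(S^2)$ be the double adjoint of the Hopf map $S^7\rightarrow S^4$. Then ${\rm ev}\circ\Sigma\nu^\sharp$ is its single adjoint. The degree of this map on the $6$-cell is the Hopf invariant $\pm1$. Hence $\nu^\sharp$ has degree $\pm1$ on the $5$-cell, and its Hurewicz image is $Q_1x$.
\end{proof}

\subsection{Squares of spherical classes}
The next lemma produces a new spherical class from an old one, provided that the old one extends over a suitable complex.

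\begin{lemma}\label{square}
Let $d\geq2$, and let $Z$ be a $(d-1)$-connected spectrum of finite type with $H^d(Z)=\F\{u\}$. Let $\zeta\in\pi_d(Z)$ be nonzero in homology. Suppose that $f':S^{2d}\rightarrow Z$ is zero in homology and that
\[
\Sq^{d+1}u=e\quad\text{in }H^{2d+1}(C_{f'}).
\]
Then for every connected space $Y$ and every stable map $g:Z\rightarrow Y$,
\[
h(g\circ f')=h(g\circ\zeta)^2.
\]
\end{lemma}
\begin{proof}
Give $Z$ a minimal cell structure, with one cell for each element of a basis of $H_\ast(Z)$. The maps $\zeta$ and $f'$ factor through the $2d$-skeleton, whose inclusion is injective in homology. So the hypotheses hold for this skeleton, and we may assume that $Z$ has dimension at most $2d$. By the Freudenthal theorem, $Z$ is then the suspension spectrum of a $(d-1)$-connected complex, and $f'$ is the stabilization of a map $S^{2d+1}\rightarrow\Sigma Z$.

Let $f^\sharp:S^{2d}\rightarrow J(Z)$ be the adjoint of this map, and put $y=\zeta_\ast[S^d]$. We have
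\[
H_{2d}(J(Z))=H_{2d}(Z)\oplus\F\{y\otimes y\}.
\]
The first component of $f^\sharp_\ast[S^{2d}]$ is $f'_\ast[S^{2d}]=0$. The second component is the mod $2$ reduction of the second James-Hopf invariant. By \cite{BS}, this invariant computes the cup square of the suspension of $u$ in $\Sigma Z\cup e^{2d+2}$. That cup square is given by $\Sq^{d+1}$, so it is nonzero. Therefore $f^\sharp_\ast[S^{2d}]=y\otimes y$.

The adjoint $Z\rightarrow QY$ of $g$ sends $y$ to $h(g\circ\zeta)$. It extends to an $H$-map $J(Z)\rightarrow QY$ whose composite with $f^\sharp$ is the adjoint of $g\circ f'$. This extension respects Pontryagin products, and the lemma follows.
\end{proof}

\section{The ladder of $G_2/SO(4)$}\label{laddersection}
\noindent In this section $X=G_2/SO(4)$. We determine enough of its stable attaching maps to obtain three relations, which are the input for Section \ref{classsection}.

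\subsection{Ladder spaces and Toda brackets}
The following notion is taken from \cite[Section 5.1]{HW}. We use it in the stable category.

\begin{definition}
A \textit{ladder} is a sequence of cofibre sequences
\[
B_i\stackrel{f_i}{\longrightarrow}A_i\stackrel{j_i}{\longrightarrow}A_{i+1},\qquad i\geq0.
\]
Its \textit{connecting maps} are the composites $g_i:B_i\rightarrow A_i\rightarrow\Sigma B_{i-1}$.
\end{definition}

Suppose that $\beta:S^n\rightarrow B_1$ satisfies $g_1\circ\beta=0$. Since $f_1$ is a coextension of $\Sigma^{-1}g_1$, Toda's formula \cite[Proposition 1.8]{Toda} gives, up to sign,
\begin{equation}\label{bracket}
f_1\circ\beta\in j_0\circ\langle f_0,\Sigma^{-1}g_1,\Sigma^{-1}\beta\rangle.
\end{equation}
The left hand side vanishes in $A_2$. Thus the bracket gives a secondary relation in the ladder.

We need the $2$-local stable stems
\[
\pi_1=\Z/2\{\eta\},\quad\pi_2=\Z/2\{\eta^2\},\quad\pi_3=\Z/8\{\nu\},\quad\pi_4=\pi_5=0,\quad\pi_6=\Z/2\{\nu^2\},
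\]
the relation $\eta^3=4\nu$, and the brackets \cite[(5.4) and Lemma 5.12]{Toda}
\begin{equation}\label{toda}
\langle\eta,2,\eta\rangle=\{2\nu,6\nu\},\qquad\langle\eta,\nu,\eta\rangle=\{\nu^2\}.
\end{equation}

\subsection{The cells of $X$}
Borel and Hirzebruch \cite[Section 17]{BH} computed the cohomology ring
\[
H^\ast(X)=\F[a,b]/(a^3+b^2,\ a^2b),\qquad|a|=2,\quad|b|=3.
\]
The group $G_2$ is $2$-connected. Hence $X$ is simply connected, and the classifying map $X\rightarrow BSO(4)$ is an isomorphism on the second unstable homotopy group $\Z/2$. It follows that $a=w_2$ and $b=\Sq^1a=w_3$. The reduced cohomology has the basis
\[
a,\quad b,\quad a^2,\quad ab,\quad b^2,\quad a^4
\]
in degrees $2,3,4,5,6,8$. The Wu and Cartan formulas give
\begin{equation}\label{ops}
\begin{gathered}
\Sq^1a=b,\qquad\Sq^2a=a^2,\qquad\Sq^2b=ab,\\
\Sq^1(ab)=b^2,\qquad\Sq^2(a^2)=b^2,\qquad\Sq^4(a^2)=a^4.
\end{gathered}
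\end{equation}
In particular, $a$ generates the reduced cohomology over $\A$. The $\Sq^1$-homology is spanned by $a^2$ and $a^4$. So the nonzero reduced $2$-local homology groups are $\Z/2$ in degrees $2$ and $5$, and $\Z_{(2)}$ in degrees $4$ and $8$.

A minimal stable cell structure makes $X$ into a ladder
\[
S^2=X_2\subset X_3\subset X_4\subset X_5\subset X_6\subset X,
\]
with one cell in each of the dimensions $2,3,4,5,6,8$. The cohomology of $X_6$ is the module known as the Joker (see \cite{Baker}). Let $\iota:S^2\rightarrow X$ be the bottom cell and $p:X\rightarrow S^8$ the pinch map. We also write $\iota$ for the bottom cell of any subcomplex. Denote the last two attaching maps by
\[
\gamma:S^5\rightarrow X_5,\qquad\alpha:S^7\rightarrow X_6.
\]

The complex $X_3$ is the Moore spectrum $S^2\cup_2e^3$, and $\pi_3(X_3)=\Z/2\{\iota\eta\}$. Since $\Sq^2a\neq0$, the $4$-cell is attached by $\iota\eta$. So we may take
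\[
C=S^2\cup_\eta e^4
\]
to be a subcomplex of $X_4$. The vanishing of $\pi_4$ and $\pi_5$ shows that the pinch map $\pi_7(C)\rightarrow\pi_7(S^4)=\Z/8$ is an isomorphism. Let $\tilde\nu\in\pi_7(C)$ correspond to $\nu$.

\begin{lemma}\label{attach}
The attaching map $\alpha$ is the image of an odd multiple of $\tilde\nu$.
\end{lemma}
\begin{proof}
We first show that $\pi_7(X_6/C)=0$. By (\ref{ops}), we have
\[
X_6/C=V\cup_\delta e^6,\qquad V=S^3\cup_\eta e^5,
\]
where $\delta$ has degree twice an odd number on the $5$-cell. The group $\pi_7(S^3)$ is zero, and multiplication by $\eta$ is injective on $\pi_2$. Hence $\pi_7(V)=0$. By (\ref{bracket}) and (\ref{toda}), the composite $\delta\circ\eta$ is the image of $\pm2\nu\in\pi_6(S^3)$. This image is nonzero, because the kernel of $\pi_6(S^3)\rightarrow\pi_6(V)$ is generated by $\eta^3=4\nu$. The exact sequence
\[
\pi_7(V)\longrightarrow\pi_7(X_6/C)\longrightarrow\pi_7(S^6)\stackrel{\delta_\ast}{\longrightarrow}\pi_6(V)
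\]
now gives $\pi_7(X_6/C)=0$.

Consequently $\alpha$ is the image of $k\tilde\nu$ for some $k$. The resulting map $C\cup_{k\tilde\nu}e^8\rightarrow X$ is an isomorphism on $H^4$ and $H^8$. Since $\Sq^4(a^2)\neq0$, the map $k\nu$ is detected by $\Sq^4$. So $k$ is odd.
\end{proof}

\subsection{Relations in the ladder}

\begin{proposition}\label{relations}
The following hold.
\begin{enumerate}
\item $\alpha\circ\eta=\iota\circ\nu^2$ in $\pi_8(X_6)$.
\item $4\alpha=0$ in $\pi_7(X_6)$.
\item There is a class $\lambda\in\pi_8(X)$ with $p\circ\lambda=0$ such that $\Sq^4(ab)=e$ in $H^9(C_\lambda)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Apply (\ref{bracket}) to the ladder $S^2\subset C\subset C\cup_{\tilde\nu}e^8$ with $\beta=\eta$. By (\ref{toda}) we get $\tilde\nu\circ\eta=\iota\circ\nu^2$. The assertion follows from Lemma \ref{attach}.

(2) The group $H_4(X;\Z_{(2)})$ is torsion free, so $X_5/X_3\simeq S^4\vee S^5$. We also have $\pi_7(X_3)=0$, because $\pi_4=\pi_5=0$. Hence the map
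\[
\pi_7(X_5)\longrightarrow\pi_7(S^4)\oplus\pi_7(S^5)
\]
is injective. It sends $4\tilde\nu$ to $(4\nu,0)$. By (\ref{ops}), the image of $\gamma$ in $\pi_5(S^4)\oplus\pi_5(S^5)$ is $(\eta,2l)$ with $l$ odd. So $\gamma\circ\eta^2$ is sent to $(\eta^3,0)=(4\nu,0)$ as well. Thus $4\tilde\nu=\gamma\circ\eta^2$ in $\pi_7(X_5)$, and this class vanishes in $X_6$. Now use Lemma \ref{attach}.

(3) Since $\pi_7(X_3)=0$, the map $\pi_8(X_5)\rightarrow\pi_8(S^4\vee S^5)$ is onto. Choose a class which maps to $\nu$ on $S^5$, and let $\lambda$ be its image in $\pi_8(X)$. Then $p\circ\lambda=0$, so $\lambda$ is zero in homology. The maps
\[
C_\lambda\longleftarrow X_5\cup e^9\longrightarrow S^5\cup_\nu e^9
\]
are isomorphisms on $H^5$ and $H^9$. Since $\Sq^4$ detects $\nu$, we obtain $\Sq^4(ab)=e$.
\end{proof}

\section{Spherical classes of Adams filtration two}\label{classsection}
\noindent We now prove Theorem \ref{main}. We keep the notation of Section \ref{laddersection} and put $x=\iota_\ast[S^2]\in H_2(X)$. Each of the two classes is constructed as a composite
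\[
S^{2d}\stackrel{f'}{\longrightarrow}Z\stackrel{g}{\longrightarrow}X
\]
of maps which are zero in homology, to which Lemma \ref{square} applies. By Lemma \ref{split}, such a composite is detected neither by homology nor by a primary operation.

\subsection{The class in dimension ten}

\begin{theorem}\label{ten}
There is a class $f_{10}\in\pi_{10}(X)$ of Adams filtration two with $p\circ f_{10}=\eta^2$ and $h(f_{10})=(Q_1x)^2$.
\end{theorem}
\begin{proof}
Let $Z=S^5\cup_\nu e^9$. By Proposition \ref{relations}(1), the left square below commutes. Hence it extends to a map of cofibre sequences
\[
\xymatrix{
S^8\ar[r]^{\nu}\ar[d]_{\eta}&S^5\ar[r]\ar[d]^{\iota\circ\nu}&Z\ar[r]\ar[d]^{g}&S^9\ar[d]^{\eta}\\
S^7\ar[r]^{\alpha}&X_6\ar[r]&X\ar[r]^{p}&S^8.
}
\]
The map $g$ is zero in homology. Indeed, on the bottom cell it factors through $S^2$, and $H_9(X)=0$.

Since $\nu\eta=0$, there is a map $f':S^{10}\rightarrow Z$ which is $\eta$ on the top cell. It is zero in homology for dimensional reasons. The cone $C_{f'}$ has cells in dimensions $5$, $9$ and $11$, with connecting maps $\nu$ and $\eta$. Its bottom class $u$ therefore satisfies $\Sq^2\Sq^4u=e$ and $\Sq^1u=0$. The relation $\Sq^6=\Sq^2\Sq^4+\Sq^5\Sq^1$ gives $\Sq^6u=e$.

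Put $f_{10}=g\circ f'$. Lemma \ref{square} with $d=5$ and Lemma \ref{topcell} give
\[
h(f_{10})=h(\iota\circ\nu)^2=(Q_1x)^2.
\]
By construction $f_{10}$ has filtration at least two. The diagram shows that $p\circ f_{10}=\eta^2$, so the filtration is exactly two.
\end{proof}

\subsection{The class in dimension eight}
Let $H$ be the mod $2$ Eilenberg-Mac Lane spectrum, and form the fibre sequence
\[
\bar X\stackrel{g}{\longrightarrow}X\stackrel{a}{\longrightarrow}\Sigma^2H.
\]
Since $a$ generates $H^\ast(X)$ over $\A$, the map $g$ is zero in homology. Let
\[
I=\{\theta\in\A~|~\theta a=0\}.
\]
The cohomology of $\Sigma\bar X$ is the submodule $\Sigma^2I$ of $H^\ast(\Sigma^2H)=\Sigma^2\A$. Thus each $\theta\in I$ of degree $k$ defines a class $[\theta]\in H^{k+1}(\bar X)$, and $\theta\mapsto[\theta]$ is an isomorphism of left $\A$-modules up to this shift.

Any map $\bar f:S^n\rightarrow\bar X$ induces a map from the cofibre sequence $X\rightarrow C_{g\bar f}\rightarrow S^{n+1}$ to the cofibre sequence $X\rightarrow\Sigma^2H\rightarrow\Sigma\bar X$. Hence for $\theta\in I$ of degree $n-1$ we have
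\begin{equation}\label{functional}
\theta a=\langle[\theta],\bar f_\ast[S^n]\rangle\,e\quad\text{in }H^{n+1}(C_{g\bar f}).
\end{equation}

By (\ref{ops}), the ideal $I$ is zero in degrees less than $3$, and it is spanned by $\Sq^3$ in degree $3$. So $\bar X$ is $3$-connected, and $H^4(\bar X)$ is spanned by $u=[\Sq^3]$. Let $\zeta\in\pi_4(\bar X)$ be nonzero in homology.

\begin{lemma}\label{four}
We have $h(g\circ\zeta)=x^2$.
\end{lemma}
\begin{proof}
The map $g\circ\zeta:S^4\rightarrow X$ is zero in homology. By (\ref{functional}), $\Sq^3a=e$ in its cone. Apply Lemma \ref{square} with $d=2$ to this map and the identity of $X$.
\end{proof}

\begin{lemma}\label{lift}
There is a map $\bar f:S^8\rightarrow\bar X$ which is zero in homology and for which $p\circ g\circ\bar f$ has degree $4$.
\end{lemma}
\begin{proof}
By Proposition \ref{relations}(2), some class in $\pi_8(X)$ has degree $4$ on the top cell. The map $g$ is an isomorphism on $\pi_8$, so this class lifts to $\bar f\in\pi_8(\bar X)$.

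Since $H^9(X)=0$, the ideal $I$ contains all of $\A$ in degree $7$. A basis in this degree consists of $\Sq^4\Sq^2\Sq^1$ and the three elements
\[
\Sq^7=\Sq^3\Sq^4,\qquad\Sq^6\Sq^1=\Sq^2\Sq^5,\qquad\Sq^5\Sq^2=\Sq^4\Sq^3.
\]
The operations $\Sq^3$, $\Sq^4$ and $\Sq^5$ lie in $I$ by instability. Hence these three elements define $\A$-decomposable classes in $H^8(\bar X)$, which vanish on every spherical homology class. So $\bar f$ is zero in homology if and only if it pairs trivially with $[\Sq^4\Sq^2\Sq^1]$.

Now $\Sq^2\Sq^1a=ab$. By (\ref{functional}) and Proposition \ref{relations}(3), the lift $\bar\lambda$ of $\lambda$ pairs nontrivially with $[\Sq^4\Sq^2\Sq^1]$. Also $p\circ\lambda=0$. Therefore one of $\bar f$ and $\bar f+\bar\lambda$ has both required properties.
\end{proof}

\begin{lemma}\label{bockstein}
For $\bar f$ as in Lemma \ref{lift}, we have $\Sq^5u=e$ in $H^9(C_{\bar f})$.
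\end{lemma}
\begin{proof}
In this proof, chains have coefficients in $\Z_{(2)}$. Since $\bar f$ is zero in mod $2$ homology, we can write $\bar f_\ast[S^8]=2w$ with $w\in H_8(\bar X;\Z_{(2)})$. The group $H_8(X;\Z_{(2)})$ is freely generated by the fundamental class $[X]$. So $g_\ast w=2[X]$.

We claim that $\langle\Sq^4u,w\rangle=1$. Regard $X$ as a subspectrum of $\Sigma^2H$, with quotient $\Sigma\bar X$. Then $w$ is represented by a $9$-chain $c$ of $\Sigma^2H$ with $\partial c=2z$, where $z$ is a cycle of $X$ representing $[X]$. The mod $2$ reduction of $c$ is a cycle of $\Sigma^2H$ whose Bockstein is $z$. Moreover,
\[
\Sq^4u=[\Sq^4\Sq^3]=[\Sq^1\Sq^4\Sq^2].
\]
If $\kappa$ denotes the fundamental cohomology class of $\Sigma^2H$, we get
\[
\langle\Sq^4u,w\rangle=\langle\Sq^1\Sq^4\Sq^2\kappa,c\rangle=\langle\Sq^4\Sq^2\kappa,z\rangle=\langle a^4,[X]\rangle=1.
\]
This proves the claim.

The boundary of the new cell of $C_{\bar f}$ is homologous in $\bar X$ to $2w$. So $C_{\bar f}$ has a mod $2$ homology class of degree $9$ whose Bockstein is $w$. By the claim, $\Sq^5u=\Sq^1\Sq^4u$ is nonzero on this class. On the other hand, the restriction of $\Sq^5u$ to $\bar X$ is $[\Sq^5\Sq^3]=0$. Hence $\Sq^5u=e$.
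\end{proof}

\begin{theorem}\label{eight}
There is a class $f_8\in\pi_8(X)$ of Adams filtration two such that $p\circ f_8$ has degree $4$ and $h(f_8)=x^4$.
\end{theorem}
\begin{proof}
Put $f_8=g\circ\bar f$, with $\bar f$ as in Lemma \ref{lift}. Both factors are zero in homology, so $f_8$ has filtration at least two. The map of degree $4$ on a sphere has filtration exactly two, and therefore so does $f_8$. By Lemma \ref{bockstein}, we may apply Lemma \ref{square} with $d=4$ and $Z=\bar X$. Together with Lemma \ref{four}, this gives
\[
h(f_8)=h(g\circ\zeta)^2=x^4.\qedhere
\]
\end{proof}

The classes $x^4$ and $(Q_1x)^2$ are nonzero in the polynomial algebra $H_\ast(QX)$. This completes the proof of Theorem \ref{main}.

\subsection{Other spaces}

\begin{corollary}\label{others}
Let $Y$ be a connected space, and suppose that some map $X\rightarrow Y$ is nonzero on $H_2$. Then $\pi_8^s(Y)$ and $\pi_{10}^s(Y)$ contain classes of Adams filtration at least two with nonzero Hurewicz image. This applies to $K(\Z/2,2)$ and to $BSO(k)$ for $k\geq3$.
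\end{corollary}
\begin{proof}
Let $y\neq0$ be the image of $x$. The images of $f_8$ and $f_{10}$ have filtration at least two, and their Hurewicz images are $y^4$ and $(Q_1y)^2$. For $K(\Z/2,2)$, use the class $a$. For $BSO(k)$, let $E$ be the oriented $4$-plane bundle classified by $X\rightarrow BSO(4)$. The $3$-plane bundle $\Lambda^2_+E$ has $w_2(\Lambda^2_+E)=w_2(E)=a$. Use its sum with a trivial bundle.
\end{proof}

\begin{remark}\label{minimal}
By Kuhn's theorem \cite{Kuhn}, the Hurewicz image of a class of filtration at least two lies in weight at least four. If $Y$ is simply connected, this part of $H_\ast(QY)$ begins in degree $8$. Hence Eccles' conjecture holds for simply connected spaces in dimensions $n\leq7$, and $f_8$ has the least possible dimension. Both of our Hurewicz images are squares, so they vanish after one suspension. Our arguments do not decide the conjecture for spaces which are suspensions.
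\end{remark}

\section{The Lannes-Zarati homomorphism}\label{LZsection}
\noindent In this section we put the Bockstein argument of Lemma \ref{bockstein} into algebraic form. We then apply it to a module on which it can be iterated once more.

\subsection{Derived functors of destabilization}
For an $\A$-module $N$, let $DN$ be its largest unstable quotient. It is the quotient of $N$ by the span of the elements $\Sq^iv$ with $i>|v|$. Let $D_s$ be the left derived functors of $D$. In nonnegative degrees there is a natural projection $DN\rightarrow\F\otimes_{\A}N$, and it induces maps
\[
D_sN\longrightarrow\Tor_s^{\A}(\F,N).
\]
For unstable $M$, Lannes and Zarati \cite{LZ} constructed an isomorphism
\[
D_s(\Sigma^{1-s}M)\cong\Sigma R_sM.
\]
By definition (see also \cite{Hung}), $\varphi_s^M$ is dual to the resulting map from $\F\otimes_{\A}R_sM$ to $\Tor_s^{\A}(\F,\Sigma^{-s}M)$. Therefore $\varphi_s^M$ is nonzero in stem $n$ if and only if the map
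\begin{equation}\label{dualLZ}
D_s(\Sigma^{1-s}M)\longrightarrow\Tor_s^{\A}(\F,\Sigma^{1-s}M)
\end{equation}
is nonzero in degree $n+1$.

\subsection{Iterated squares and Bockstein towers}
Let $\A(0)\subset\A$ be the exterior algebra on $\Sq^1$. An element $v\in M$ of degree $n$ with $\Sq^1v=0$ defines an $\A(0)$-linear map $\Sigma^n\F\rightarrow M$. We write $\tau_s(v)$ for the image of the generator under
\[
\F\cong\Tor_{s,s+n}^{\A(0)}(\F,\Sigma^n\F)\longrightarrow\Tor_{s,s+n}^{\A}(\F,M).
\]

\begin{proposition}\label{tower}
Let $M$ be unstable, let $t\in M$ have degree $m\geq1$, and let $s\geq2$. Put
\[
v=\Sq^{2^{s-1}m}\cdots\Sq^{2m}\Sq^mt.
\]
Then $\Sq^1v=0$, and $\tau_s(v)$ lies in the image of (\ref{dualLZ}) after the shift of degrees. In particular, if $\tau_s(v)\neq0$, then $\varphi_s^M$ is nonzero in stem $2^sm$.
\end{proposition}
\begin{proof}
The number $2^{s-1}m$ is even, so $\Sq^1\Sq^{2^{s-1}m}=\Sq^{2^{s-1}m+1}$. Instability then gives $\Sq^1v=0$. We use the Adem relations
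\begin{equation}\label{adem}
\Sq^{2k+1}\Sq^{k+1}=0,\qquad\Sq^{2k+1}\Sq^k=\Sq^{2k}\Sq^{k+1}\qquad(k\geq1).
\end{equation}

Let $P_\bullet\rightarrow M$ be a free resolution over $\A$, and choose $c_0\in P_0$ mapping to $t$. We have $\Sq^{m+1}t=0$. By exactness and the first relation in (\ref{adem}), we can successively choose $c_i\in P_i$ of degree $2^im+i$ with
\[
\partial c_{i+1}=\Sq^{2^im+1}c_i,\qquad0\leq i<s.
\]
In $\Sigma^{1-s}P_\bullet$, the element $c_{s-1}$ has degree $2^{s-1}m$. Hence $\partial c_s$ vanishes in $D(\Sigma^{1-s}P_{s-1})$. So $c_s$ defines a class of degree $2^sm+1$ in $D_s(\Sigma^{1-s}M)$. Its image under (\ref{dualLZ}) is the class of $1\otimes c_s$.

It remains to identify this class. Put
\[
w_s=c_s,\qquad w_i=\Sq^{2^{s-1}m}\cdots\Sq^{2^{i+1}m}\Sq^{2^im}c_i\quad(0\leq i<s).
\]
Then $w_0$ maps to $v$. Repeated use of the second relation in (\ref{adem}) gives
\[
\Sq^1w_i=\Sq^{2^{s-1}m}\cdots\Sq^{2^{i+1}m}\Sq^{2^im+1}c_i=\partial w_{i+1}\qquad(0\leq i<s).
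\]
Thus the $w_i$ define, through homological degree $s$, a chain map from the standard $\A(0)$-resolution of $\Sigma^{2^sm}\F$ to $P_\bullet$ which covers $v$. Hence $1\otimes w_s=1\otimes c_s$ represents $\tau_s(v)$.
\end{proof}

\subsection{The counterexample}

\begin{theorem}\label{algebraic}
Let $M=\F\{t,t^2,t^4,t^8\}\subset H^\ast(\mathbb{R}P^8)$. Then
\[
\varphi_3^M:\Ext_{\A}^{3,11}(M,\F)\longrightarrow(\F\otimes_{\A}R_3M)_8^\ast
\]
is nonzero.
\end{theorem}
\begin{proof}
The subspace $M$ is the submodule generated by $t$, so it is unstable, and $\Sq^4\Sq^2\Sq^1t=t^8$. By Proposition \ref{tower} with $m=1$ and $s=3$, it suffices to show that $\tau_3(t^8)\neq0$.

The class $t^8$ spans a submodule $\Sigma^8\F$ of $M$. So $\tau_3(t^8)$ is the image of the generator under the composite
\[
\Tor_{3,11}^{\A(0)}(\F,\Sigma^8\F)\longrightarrow\Tor_{3,11}^{\A}(\F,\Sigma^8\F)\longrightarrow\Tor_{3,11}^{\A}(\F,M).
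\]
The first map is injective, since $h_0^3\in\Ext_{\A}^{3,3}(\F,\F)$ restricts nontrivially to $\A(0)$. The kernel of the second map is a quotient of $\Tor_{4,11}^{\A}(\F,M/\Sigma^8\F)$.

The module $M/\Sigma^8\F$ has a filtration with quotients $\Sigma\F$, $\Sigma^2\F$ and $\Sigma^4\F$. Their contributions to this group are dual to
\[
\Ext_{\A}^{4,10}(\F,\F),\qquad\Ext_{\A}^{4,9}(\F,\F),\qquad\Ext_{\A}^{4,7}(\F,\F).
\]
These groups lie in filtration $4$ and in stems $6$, $5$ and $3$. In stems $1$ to $6$, the cohomology of $\A$ has the basis $h_1$, $h_1^2$, $h_2$, $h_0h_2$, $h_0^2h_2$, $h_2^2$, and all of these classes have filtration at most $3$ \cite[Section 3.2]{Ravenel}. So the three groups vanish, and the second map is injective. Hence $\tau_3(t^8)\neq0$.
\end{proof}

\begin{remark}
The free unstable module $F(1)$ maps onto $M$ with kernel in degrees at least $16$. So $\varphi_3^{F(1)}$ is also nonzero in stem $8$. In $H^\ast(\mathbb{R}P^8)$ we have $t^8=\Sq^1t^7$, and therefore $\tau_3(t^8)$ vanishes there. This agrees with the vanishing theorem of \cite{HT}. The example was suggested by the computation of Guillou and Isaksen \cite{GI} that the motivic class $e_0$ becomes $h_1^3v_3$ after inverting $h_1$. That computation is not used in the proof.
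\end{remark}

\end{document}
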